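\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{hyp}[definition]{Hypothesis}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\step}[2]{\par\smallskip\emph{Step #1. #2}}

\title{Stochastic Differential Games and Second Order Path-Dependent Isaacs
Equations in Hilbert Spaces without Compactness of the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study zero-sum games for path-dependent stochastic evolution equations in
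which each player controls the coefficient of his own noise, with no compactness
assumption. The Fleming--Souganidis theorem is shown to be false in this setting:
a game for the linear transport equation, with additive noise and a bounded
Lipschitz payoff, satisfies the Isaacs condition and has no value. When the
semigroup is norm continuous for positive times, we prove that the value exists,
that it is the unique minimax solution of the Isaacs equation, and that
time-discrete games converge to it at a rate independent of the dimension. We
also prove a comparison theorem for viscosity solutions of
$\partial_tw+\frac12\lambda_{\max}(D^2w)+\frac12\lambda_{\min}(D^2w)=0$ in a
Hilbert space, a nonconvex equation which violates Lions' compactness condition.
\end{abstract}

\section{Introduction}

Two players act on the path-dependent stochastic evolution equation
\begin{equation}\label{state}
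\begin{cases}
dX(s)=\big[AX(s)+F(X_s,u(s),v(s))\big]ds\\
\qquad\qquad+\,G_1(X_s,u_1(s))\,dW^1(s)+G_2(X_s,v_1(s))\,dW^2(s),\quad s\in[t,T],\\
X_t=\gamma_t\in\Lambda_t,
\end{cases}
\end{equation}
in a separable Hilbert space $H$. The operator $A$ generates a contraction
semigroup, $W^1$ and $W^2$ are independent cylindrical Wiener processes,
$\Lambda_t=C([0,t];H)$, and $X_s\in\Lambda_s$ is the path of $X$ up to time $s$.
Player I chooses $u=(u_0,u_1)$ in $\mathbb U=\mathbb U_0\times\mathbb U_1$ and
Player II chooses $v=(v_0,v_1)$ in $\mathbb V=\mathbb V_0\times\mathbb V_1$.
The first maximizes, and the second minimizes,
\[
J(\gamma_t,u,v)=\E\Big[\int_t^Tq(X_s,u(s),v(s))\,ds+\phi(X_T)\Big].
\]
The drift and the running payoff have the form
\begin{equation}\label{sep}
F=F_0(\gamma,u_0,v_0)+F_1(\gamma,u_1)+F_2(\gamma,v_1),\qquad
q=q_0(\gamma,u_0,v_0)+q_1(\gamma,u_1)+q_2(\gamma,v_1).
\end{equation}
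With $\alpha$ and $\beta$ ranging over nonanticipative (Elliott--Kalton)
strategies, the upper and lower value functionals are
\[
\overline V(\gamma_t)=\sup_\alpha\inf_vJ(\gamma_t,\alpha(v),v),\qquad
\underline V(\gamma_t)=\inf_\beta\sup_uJ(\gamma_t,u,\beta(u)).
\]
The game has a value if they coincide. The associated path-dependent Isaacs
equation, written with Dupire derivatives, is
\begin{equation}\label{isaacs}
\begin{cases}
\partial_tV(\gamma_t)+(A^*\partial_xV(\gamma_t),\gamma_t(t))
+\bH(\gamma_t,\partial_xV(\gamma_t),\partial_{xx}V(\gamma_t))=0,\quad t<T,\\
V(\gamma_T)=\phi(\gamma_T).
\end{cases}
\end{equation}
Here, with $\mathcal L(\gamma,p,Z,u,v)=(p,F)+\frac12\mathrm{Tr}[Z(G_1G_1^*+G_2G_2^*)]$,
\begin{equation}\label{ic}
\bH(\gamma,p,Z)=\sup_{u\in\mathbb U}\inf_{v\in\mathbb V}[\mathcal L+q]
=\inf_{v\in\mathbb V}\sup_{u\in\mathbb U}[\mathcal L+q].
\end{equation}
The second equality is the Isaacs condition, which we assume throughout. Our
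question is whether it implies that the game has a value and that
\eqref{isaacs} determines this value.

In finite dimensions the answer is the theorem of Fleming and Souganidis
\cite{FS}: for Markovian games with Lipschitz data, the Isaacs condition implies
$\overline V=\underline V$. See also Buckdahn and Li \cite{BL}, and, for
path-dependent games in weak formulation, Pham and Zhang \cite{PZ} and
Possama\"\i, Touzi and Zhang \cite{PTZ}. Games for stochastic partial
differential equations were studied by Fleming and Nisio \cite{FN} and Nisio
\cite{N1,N2}. In this approach, equality of the two values is deduced from
uniqueness of viscosity solutions.

In Hilbert spaces, the general uniqueness theorems for second order equations
reduce the Crandall--Ishii lemma to finite dimensions, following Lions
\cite{L3}. For a controlled diffusion coefficient $G$ this requires
\begin{equation}\label{lions}
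\lim_{N\to\infty}\ \sup_{u,v}|Q_NG(\gamma,u,v)|_{L_2}=0,
\end{equation}
where $Q_N$ projects onto the orthogonal complement of the first $N$ basis
vectors. The $B$-continuous theory \cite{Sw,FGS} uses a version of
\eqref{lions} in a weaker norm, and the data must be continuous in that norm.
Zhou \cite{Z}, whose paper is our starting point, removed $B$-continuity and
allowed path dependence for Bellman equations, while keeping \eqref{lions} as
his Hypothesis 6.1. The later work of Tang and Zhou \cite{TZ1,TZ2} also proceeds
through a Crandall--Ishii lemma. Condition \eqref{lions} fails for the simplest
distributed control of the noise, $G(u)=u$ with $u$ in a ball of $H$. For
Bellman equations the control representation offers another route to uniqueness
(Lions \cite{L1}). When both players control the noise and \eqref{lions} fails,
we know of no earlier theorem, positive or negative, for data that are merely
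Lipschitz in norm.

We show that the answer depends on the semigroup. There are three results.

(a) \emph{The Fleming--Souganidis theorem fails in Hilbert spaces}
(Theorem \ref{counter}). Consider
\[
dX^1=\partial_\xi X^1\,ds+u\,dW^1,\qquad dX^2=\partial_\xi X^2\,ds+v\,dW^2
\]
on $\R^2$, with $u,v$ in the unit ball of $L^2((0,1)^2)$. The Isaacs condition
holds trivially. For a bounded Lipschitz terminal payoff we show that
$\overline V-\underline V\ge\frac12$ at the origin, and that comparison fails for
\eqref{isaacs}. Unlike the known finite-dimensional examples for open-loop play
(see \cite{PZ}), the gap is not removed by using strategies. Transport records in
the state, at arbitrarily fine resolution, the times at which the players acted.
This produces a game of matching which the Hamiltonian does not detect. The
minimizer's strategy predicts forward averages from backward ones by averaging
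over many scales, an idea related to Drucker \cite{D}.

(b) \emph{If $t\mapsto e^{tA}$ is norm continuous for $t>0$, the value exists}
(Theorem \ref{value}), and it is the unique minimax solution of \eqref{isaacs}
(Theorem \ref{unique}). This covers $A=0$ and analytic semigroups, such as the
heat semigroup on $\R^d$. No compactness or nondegeneracy is assumed, and
comparison holds for Borel sub- and supersolutions. For analytic semigroups and
coefficients that are $\frac12$-H\"older in time, the upper and lower games of
step $h$ differ by $O(h^\theta)$ for every $\theta<\frac12$, uniformly in the
dimension. The proof runs two copies of the game, each replaying the other's best
response after a lag $h$. Lagged controls are classical in deterministic games
(Varaiya and Lin \cite{VL}, Friedman \cite{Fr}). Here each Wiener process is
delayed together with the control acting on it, in opposite directions in the two
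copies. The term $F_0$ is treated by the extremal shift of Krasovskii and
Subbotin \cite{KS}.

(c) \emph{Comparison holds for standard viscosity solutions of}
$\partial_tw+\frac12\lambda_{\max}(D^2w)+\frac12\lambda_{\min}(D^2w)=0$ in $H$
(Theorem \ref{visc}). This equation is neither convex nor concave and violates
\eqref{lions}. As in \cite{L1}, regularized value functions serve as barriers.

The positive results use the structure \eqref{state}--\eqref{sep}. We do not
treat a noise controlled by both players, nor recursive payoffs. Minimax
solutions are always viscosity solutions (Theorem \ref{consistent}), but we prove
uniqueness among all viscosity solutions only for the equation in (c).

Section 2 fixes notation and hypotheses, and Section 3 contains estimates for
\eqref{state}. The existence of the value and the dynamic programming principle
(DPP) are proved in Section 4. Sections 5 and 6 treat minimax and viscosity
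solutions. Section 7 gives the game without value.

\section{Preliminary work}

2.1. \emph{Notations and spaces.} The process $W^i$ is cylindrical in a separable
Hilbert space $\Xi_i$, and $G_i$ takes values in the Hilbert--Schmidt operators
$L_2(\Xi_i,H)$. We write $W=(W^1,W^2)$, and $\mathcal S(H)$ for the bounded
self-adjoint operators. Let $\|\cdot\|_0$ be the supremum norm,
$\Lambda^t=\bigcup_{s\in[t,T]}\Lambda_s$ and $\Lambda=\Lambda^0$. For $t\le s$ we
extend $\gamma_t$ to $[0,s]$ in two ways:
\[
\gamma_{t,s}(r)=\gamma_t(r\wedge t),\qquad
\gamma_{t,s,A}(r)=e^{(r-t)^+A}\gamma_t(r\wedge t).
\]
As in \cite{Z}, $\Lambda$ carries the metric
$d_\infty(\gamma_t,\eta_s)=|t-s|+\|\gamma_{t,T,A}-\eta_{s,T,A}\|_0$.

The four control sets are complete separable metric spaces of diameter at most
$2$. Their metrics, and the sum metrics on products, are denoted by $d$. Let
$\cU[t,s]$ be the set of $\mathbb U$-valued processes on $[t,s]$ which are
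progressive for the augmented filtration of $W(\cdot)-W(t)$. It is complete and
separable under $\mathbf d(u,u')=\E\int_t^sd(u(r),u'(r))\,dr$. Finitely valued
step controls on uniform grids are dense in it (cf.\ \cite[Lemma 3.2.6]{Kr}). The
set $\cV[t,s]$ is defined likewise.

A strategy of Player I is a map $\alpha:\cV[t,T]\to\cU[t,T]$ such that, for each
$s$, $v=v'$ a.e.\ on $[t,s]\times\Omega$ implies $\alpha(v)=\alpha(v')$ a.e.\
there. Strategies of Player II are symmetric. The strategies that we construct
also have this property at stopping times, so our results hold equally with the
definition of \cite{BL}.

\medskip\noindent
2.2. \emph{Hypotheses.} The first hypothesis is always in force.

\begin{hyp}\label{H1}
{\rm(i)} $A$ generates a $C_0$ semigroup of contractions on $H$.

{\rm(ii)} There are $L>0$ and a concave modulus of continuity $\omega\le1$ such
that each coefficient $\Psi\in\{F_0,F_1,F_2,G_1,G_2,q_0,q_1,q_2\}$ satisfies, for
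$t\le s$ and all control arguments $c,c'$,
\begin{gather*}
|\Psi(\gamma_t,c)|\le L(1+\|\gamma_t\|_0),\\
|\Psi(\gamma_t,c)-\Psi(\eta_s,c')|\le L\|\gamma_{t,s}-\eta_s\|_0
+L(1+\|\gamma_t\|_0)\big(\omega(s-t)+d(c,c')\big).
\end{gather*}
Moreover $\phi$ is $L$-Lipschitz on $\Lambda_T$ and $|\phi(0)|\le L$.

{\rm(iii)} For all $\gamma\in\Lambda$ and $p\in H$,
$\ \sup_{u_0}\inf_{v_0}[(p,F_0)+q_0]=\inf_{v_0}\sup_{u_0}[(p,F_0)+q_0]$.
\end{hyp}

By \eqref{sep}, condition (iii) is equivalent to \eqref{ic}.

\begin{hyp}\label{H2}
The map $t\mapsto e^{tA}$ is continuous in operator norm on $(0,\infty)$.
\end{hyp}

We measure this continuity by
\[
\rho_h(\delta)=\sup_{0\le l\le h}\|e^{(\delta+l)A}-e^{\delta A}\|,\qquad
\kappa(h)=h+\int_0^T\rho_h(\delta)\,d\delta .
\]
The function $\rho_h$ is nonincreasing, $\rho_h\le2$ and $\rho_{2h}\le2\rho_h$.
Thus $\kappa(2h)\le2\kappa(h)$, and Hypothesis \ref{H2} gives $\kappa(0+)=0$. If
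$A=0$ then $\kappa(h)=h$. If the semigroup is analytic then
$\rho_h(\delta)\le C_Ah/\delta$, so $\kappa(h)=O(h\log\frac1h)$.

\medskip\noindent
2.3. \emph{Three known results.}

\begin{lemma}\label{known}
{\rm(i) (see \cite{HS})} For a contraction semigroup, a progressive
Hilbert--Schmidt valued process $\Sigma$ and $p\ge2$,
\[
\E\sup_{s\in[t,T]}\Big|\int_t^se^{(s-r)A}\Sigma(r)\,dW(r)\Big|^p
\le C_p\,\E\Big(\int_t^T|\Sigma(r)|^2dr\Big)^{p/2},
\]
where $C_p$ depends only on $p$.

{\rm(ii) (Lasry and Lions \cite{LL})} A bounded Lipschitz function on $H$ is a
uniform limit of bounded Lipschitz $C^{1,1}$ functions. A continuous function
which is both semiconvex and semiconcave is $C^{1,1}$.

{\rm(iii) (Stegall \cite{St})} An upper semicontinuous function, bounded above on
a closed bounded convex subset of a Hilbert space, attains its maximum after the
addition of a suitable linear functional of arbitrarily small norm.
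\end{lemma}

In Sections 3--5 we fix $\theta\in(0,\frac12)$, and $C$ denotes constants
depending only on $L$, $T$ and $\theta$.

\section{Path-dependent stochastic evolution equations}

Consider any filtration for which $W$ is a Wiener process, progressive controls,
and an initial path $\xi$ which is measurable at time $t$ and has all moments.
Picard iteration, Lemma \ref{known}(i) and Gronwall's inequality give a unique
mild solution of \eqref{state}, with the usual estimates
\begin{gather}
\E\|X_T\|_0^p\le C(p,L,T)\,\E(1+\|\xi\|_0)^p,\qquad
\E\|X_s-\xi_{t,s,A}\|_0^2\le C(s-t)\,\E(1+\|\xi\|_0)^2,\label{mom}\\
\E\|X_T-X'_T\|_0^2\le C\,\E\|\xi-\xi'\|_0^2
+C\big(\E(1+\|\xi\|_0)^4\big)^{1/2}\big(\mathbf d(u,u')+\mathbf d(v,v')\big)^{1/2}.\label{stab}
\end{gather}
For $\psi:\Lambda_s\to\R$ put
\[
J_{t,s}(\gamma_t,u,v;\psi)=\E\Big[\int_t^sq(X_r,u(r),v(r))\,dr+\psi(X_s)\Big].
\]
If $\psi$ is Lipschitz, then $J_{t,s}$ is Lipschitz in $\gamma_t$ uniformly in
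$(u,v)$. For fixed $\gamma_t$ it is uniformly continuous in $(u,v)$.

We shall need a modulus of continuity in time that is uniform over all controls.

\begin{lemma}\label{modulus}
{\rm(i)} Let $\nu\in(0,1]$. Let $M:[t,T]\to H$ be continuous, with $M(t)=0$ and
\begin{equation}\label{hold}
|M(s)-e^{(s-r)A}M(r)|\le N(s-r)^\nu,\qquad r\le s.
\end{equation}
Then $|M(s)-M(r)|\le C_\nu N\kappa(h)^\nu$ whenever $|s-r|\le h$.

{\rm(ii)} Let $M(s)=\int_t^se^{(s-r)A}[f\,dr+\Sigma\,dW]$, where $f,\Sigma$ are
progressive and bounded by a random variable $\zeta$. For some $p=p(\theta)$,
\[
\E\sup_{|s-r|\le h}|M(s)-M(r)|^2\le C(\E\zeta^p)^{2/p}\kappa(h)^{2\theta}.
\]
\end{lemma}

\begin{proof}
(i) Extend $M$ by zero before $t$. This preserves \eqref{hold}. With
$\delta_j=2^{-j}T$ we have the telescoping sum
\[
M(r)=\sum_{j\ge1}e^{\delta_jA}\big[M(r-\delta_j)-e^{\delta_jA}M(r-2\delta_j)\big].
\]
Hence, for $0\le l\le h$,
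\[
|(e^{lA}-I)M(r)|\le N\sum_{j\ge1}\rho_h(\delta_j)\delta_j^\nu
\le2N\int_0^T\rho_h(\delta)\delta^{\nu-1}d\delta
\le2N\Big(\frac2\nu+1\Big)\kappa(h)^\nu .
\]
For the last inequality, split the integral at $\delta=\kappa(h)$. It remains to
add $|M(r+l)-e^{lA}M(r)|\le Nh^\nu$.

(ii) Choose $p$ with $p(\frac12-\theta)>1$. For $j\ge0$ and
$a\in\{t,t+\delta_j,t+2\delta_j,\dots\}\cap[t,T]$, let $N_{j,a}$ be the supremum
of $|M(s)-e^{(s-a)A}M(a)|$ over $s\in[a,a+2\delta_j]\cap[t,T]$. By Lemma
\ref{known}(i), $\E N_{j,a}^p\le C\delta_j^{p/2}\E\zeta^p$. If
$\delta_{j+1}<s-r\le\delta_j$, then $r$ and $s$ lie in one such interval, and
$|M(s)-e^{(s-r)A}M(r)|\le2N_{j,a}$. So \eqref{hold} holds with $\nu=\theta$ and
$N=4\sup_{j,a}\delta_j^{-\theta}N_{j,a}$. Finally
$\E N^p\le C\sum_j2^j\delta_j^{p(1/2-\theta)}\E\zeta^p\le C\E\zeta^p$, and (i)
applies.
\end{proof}

\section{Existence of the value and a DPP}

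For Lipschitz $\psi$ on $\Lambda_s$, define Lipschitz functionals on $\Lambda_t$
by
\[
T^+_{t,s}\psi=\inf_{v\in\cV[t,s]}\sup_{u\in\cU[t,s]}J_{t,s}(\cdot,u,v;\psi),\qquad
T^-_{t,s}\psi=\sup_{u\in\cU[t,s]}\inf_{v\in\cV[t,s]}J_{t,s}(\cdot,u,v;\psi).
\]
Define $T^c_{t,s}\psi$ like $T^+_{t,s}\psi$, but with the infimum over constant
controls $v\in\mathbb V$. For a partition $\pi=\{t=t_0<\dots<t_n=T\}$, the upper
and lower discrete values, in the manner of Friedman \cite{Fr}, are
\[
V_\pi^\pm=T^\pm_{t_0,t_1}T^\pm_{t_1,t_2}\cdots T^\pm_{t_{n-1},t_n}\phi .
\]

\begin{lemma}\label{select}
Let the increments of the noise on $[t,s]$ be independent of a $\sigma$-field
$\cG$. Let $\cG_r$ be the augmented $\sigma$-field generated by $\cG$ and the
increments up to $r$. Let $\xi$ be a $\cG$-measurable initial path with all
moments, let $\psi$ be Lipschitz and let $\varepsilon>0$. For
$(\cG_r)$-progressive controls write $I(u,v)=\E[\int_t^sq\,dr+\psi(X_s)]$.

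{\rm(i)} For every $v$ there is $u$ with
$I(u,v)\ge\E\,T^+_{t,s}\psi(\xi)-\varepsilon$. If $v$ is $\cG$-measurable and
constant in time, $T^+$ may be replaced by $T^c$.

{\rm(ii)} There are a countable Borel partition $(O_i)$ of $\Lambda_t$ and
$v^i\in\cV[t,s]$, not depending on $\xi$, such that
$v=\sum_i1_{O_i}(\xi)v^i$ satisfies
$I(u,v)\le\E\,T^+_{t,s}\psi(\xi)+\varepsilon$ for every $u$.

The symmetric statements hold for $T^-$.
\end{lemma}

\begin{proof}
Regard elements of $\cU[t,s]$ as functionals of the noise. A finitely valued
$\cG$-measurable random element $\hat u$ of $\cU[t,s]$ defines a
$(\cG_r)$-progressive control $u$. This map is an isometry from the metric
$\E\,\mathbf d$ to the metric $\mathbf d$. Its range is dense, since step
controls are dense and events of $\cG_r$ are approximated by finite unions of
rectangles. It therefore extends to a bijection between $\cG$-measurable random
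elements of $\cU[t,s]$ and $(\cG_r)$-progressive controls. Moreover,
\[
I(u,v)=\E\,J_{t,s}(\xi,\hat u,\hat v;\psi).
\]
This follows from independence if $(\xi,\hat u,\hat v)$ is finitely valued, and
from \eqref{stab} in general.

The sets
$\{(\gamma,v):J_{t,s}(\gamma,u,v;\psi)>T^+_{t,s}\psi(\gamma)-\varepsilon\}$,
$u\in\cU[t,s]$, form an open cover of the separable metric space
$\Lambda_t\times\cV[t,s]$. Take a countable subcover and let $\hat u$ be the
label of its first member containing $(\xi,\hat v)$. This proves (i). For $T^c$,
use $\Lambda_t\times\mathbb V$. For (ii), argue in the same way with the open
sets $\{\gamma:\sup_uJ_{t,s}(\gamma,u,v;\psi)<T^+_{t,s}\psi(\gamma)+\varepsilon\}$.
\end{proof}

\begin{lemma}\label{sandwich}
For every partition $\pi$ of $[t,T]$, both $\overline V$ and $\underline V$ lie
between $V_\pi^-$ and $V_\pi^+$ on $\Lambda_t$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{select}(ii) on successive intervals gives a strategy
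$\beta^\pi$ with $J(\gamma_t,u,\beta^\pi(u))\le V_\pi^+(\gamma_t)+n\varepsilon$
for all $u$. Hence $\underline V\le V_\pi^+$. The restriction of $\beta^\pi(u)$
to $[t,t_{k+1})$ depends only on that of $u$ to $[t,t_k)$. So for any strategy
$\alpha$, induction on $k$ produces a pair with $u=\alpha(v)$ and
$v=\beta^\pi(u)$. Hence $\overline V\le V_\pi^+$. The lower bounds are symmetric.
\end{proof}

The next estimate takes the place of the Crandall--Ishii lemma.

\begin{theorem}\label{gap}
Under Hypothesis \ref{H1}, let $\pi$ be the uniform partition of $[t,T]$ with
step $h$. For all $\gamma_t,\eta_t\in\Lambda_t$,
\[
V_\pi^+(\gamma_t)-V_\pi^-(\eta_t)\le C\|\gamma_t-\eta_t\|_0
+C(1+\|\gamma_t\|_0+\|\eta_t\|_0)\big(\omega(h)+\kappa(h)^\theta\big).
\]
\end{theorem}

\begin{proof}
Write
$\mathcal E=(1+\|\gamma_t\|_0+\|\eta_t\|_0)(\omega(h)+\kappa(h)^\theta)$, and
note that $h\le\kappa(h)\le C\kappa(h)^{2\theta}$.

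\step{1}{Two filtrations.}
Take independent cylindrical Wiener processes $B^1,B^2$ on $[t-h,T]$, with
augmented natural filtrations $\mathcal B^1,\mathcal B^2$. For $s\in[t,T]$ put
\[
\begin{aligned}
W^X(s)&=(B^1(s),B^2(s-h)),&\qquad\cG^X_s&=\mathcal B^1_s\vee\mathcal B^2_{s-h},\\
W^Y(s)&=(B^1(s-h),B^2(s)),&\qquad\cG^Y_s&=\mathcal B^1_{s-h}\vee\mathcal B^2_s.
\end{aligned}
\]
On each interval of $\pi$, both pairs are as in Lemma \ref{select}. Moreover,
\begin{equation}\label{incl}
\cG^X_{s-h}\vee\cG^Y_{s-h}\subset\cG^X_s\cap\cG^Y_s,\qquad s\ge t+h.
\end{equation}

\step{2}{Construction of the controls.}
We construct two solutions of \eqref{state}. The first, $X$, starts from
$\gamma_t$, is driven by $W^X$, and has $\cG^X$-progressive controls
$(u,\bar v)$. The second, $Y$, starts from $\eta_t$, is driven by $W^Y$, and has
$\cG^Y$-progressive controls $(\bar u,v)$. With them we define
\begin{align*}
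f(r)&=F_0(X_r,u_0(r),\bar v_0(r))-F_0(Y_r,\bar u_0(r),v_0(r)),\\
g(r)&=q_0(X_r,u_0(r),\bar v_0(r))-q_0(Y_r,\bar u_0(r),v_0(r)),\\
\bD(s)&=(D(s),D^0(s))=\Big(\int_t^se^{(s-r)A}f(r)\,dr,\ \Big[\int_t^sg(r)\,dr\Big]^+\Big)\in H\times\R .
\end{align*}
On $[t_0,t_1)$ let $\bar u$ and $\bar v$ be arbitrary constants. If $k\ge1$ and
everything is defined up to time $t_k$, put
\[
\bar u_1(r)=u_1(r-h),\qquad\bar v_1(r)=v_1(r-h),\qquad r\in[t_k,t_{k+1}).
\]
To choose the remaining components, consider the random function
\[
\ell_k(a,b)=\big(D(t_{k-1}),F_0(X_{t_{k-1}},a,b)\big)+D^0(t_{k-1})\,q_0(X_{t_{k-1}},a,b).
\]
It satisfies $\sup_a\inf_b\ell_k=\inf_b\sup_a\ell_k$. This follows from
Hypothesis \ref{H1}(iii) by scaling if $D^0>0$, and by a passage to the limit if
$D^0=0$. Also $\ell_k$ is Lipschitz in $(a,b)$. On $[t_k,t_{k+1})$ we may thus
let $(\bar u_0,\bar v_0)$ be the first pair in a fixed dense sequence such that
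\begin{equation}\label{aim}
\ell_k(a,\bar v_0)-\ell_k(\bar u_0,b)\le h\qquad
\text{for all }a\in\mathbb U_0,\ b\in\mathbb V_0 .
\end{equation}
By \eqref{incl}, $\bar v$ is $\cG^X$-progressive and $\bar u$ is
$\cG^Y$-progressive on this interval.

Once $\bar u$ and $\bar v$ are fixed on $[t_k,t_{k+1})$, $k\ge0$, let $u$ be the
response to $\bar v$ given by Lemma \ref{select}(i) for
$\psi=T^+_{t_{k+1},t_{k+2}}\cdots T^+_{t_{n-1},t_n}\phi$. Let $v$ be the
symmetric response to $\bar u$, with $T^-$ in place of $T^+$. This completes the
induction. Summing over $k$ gives
\begin{equation}\label{diff}
V_\pi^+(\gamma_t)-V_\pi^-(\eta_t)-2n\varepsilon\le
\E\Big[\int_t^T\big(q(X_r,u,\bar v)-q(Y_r,\bar u,v)\big)dr+\phi(X_T)-\phi(Y_T)\Big].
\end{equation}

\step{3}{Oscillation in time.}
Put $\zeta=1+\|X_T\|_0+\|Y_T\|_0$, $\Delta(r)=\|X_r-Y_r\|_0$,
$I_r=[t\vee(r-2h),r]$, and
\[
\varpi(r)=\zeta\,\omega(h)+\operatorname{osc}_{I_r}X+\operatorname{osc}_{I_r}Y .
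\]
Then $\Delta+\varpi\le C\zeta$. Let $r'\in I_r$. By Hypothesis \ref{H1}(ii), for
each coefficient $\Psi$ and each $c$,
\begin{equation}\label{four}
|\Psi(\chi,c)-\Psi(\chi',c)|\le C(\Delta(r)+\varpi(r)),\qquad
\chi,\chi'\in\{X_r,X_{r'},Y_r,Y_{r'}\}.
\end{equation}
We claim that
\begin{equation}\label{osc}
\E\int_t^T\varpi(r)^2dr\le C\mathcal E^2 .
\end{equation}
For the convolution terms of $X$ and $Y$, use Lemma \ref{modulus}(ii) and
\eqref{mom}. The oscillation of $e^{(\cdot-t)A}\gamma_t(t)$ on $I_r$ is at most
$2\rho_{2h}(r-2h-t)\|\gamma_t\|_0$ if $r\ge t+2h$, and at most $2\|\gamma_t\|_0$
otherwise. Its square has integral at most $C\kappa(h)\|\gamma_t\|_0^2$. The same
holds for $\eta_t$, and \eqref{osc} follows.

\step{4}{The jointly controlled terms.}
Since $A$ is dissipative, Yosida approximation gives
\[
|\bD(s)|^2\le2\int_t^s\big(\bD(r),(f(r),g(r))\big)\,dr .
\]
As $|f|+|g|\le C\zeta$, Lemma \ref{modulus}(i) with $\nu=1$ shows that
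$|\bD(r)-\bD(r')|\le C\zeta\kappa(h)$ for $r'\in I_r$. Let $r\in[t_k,t_{k+1})$
with $k\ge1$. Then $t_{k-1}\in I_r$, and by \eqref{aim} and \eqref{four},
\[
\big(\bD(t_{k-1}),(f(r),g(r))\big)\le h+C|\bD(t_{k-1})|\,(\Delta(r)+\varpi(r)).
\]
Replacing $\bD(t_{k-1})$ by $\bD(r)$ on both sides, we obtain
\[
\big(\bD(r),(f(r),g(r))\big)\le C|\bD(r)|\,(\Delta(r)+\varpi(r))+C\zeta^2\kappa(h).
\]
This also holds for $k=0$, where $|\bD|\le C\zeta h$. By Gronwall's inequality,
almost surely,
\begin{equation}\label{D}
|\bD(s)|^2\le C\int_t^s(\Delta^2+\varpi^2)\,dr+C\zeta^2\kappa(h),\qquad s\in[t,T].
\end{equation}

\step{5}{The separately controlled terms.}
For $i=1,2$, let $M^i$ and $N^i$ be the convolutions of $(F_i,G_i)$ in the mild
equations for $X$ and $Y$ respectively. Thus
\begin{equation}\label{dec}
X(s)-Y(s)=e^{(s-t)A}(\gamma_t(t)-\eta_t(t))+D(s)+\sum_{i=1}^2\big(M^i(s)-N^i(s)\big).
\end{equation}
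For $s\ge t+h$, a shift of the integration variable gives
\[
M^1(s-h)=\int_{t+h}^se^{(s-r)A}\big[F_1(X_{r-h},\bar u_1(r))\,dr
+G_1(X_{r-h},\bar u_1(r))\,dB^1(r-h)\big].
\]
By \eqref{incl}, this is also an It\^o integral for the filtration $\cG^Y$. It
involves the same control and the same noise as $N^1$. Write
$\delta\Psi(r)=\Psi(X_{r-h},\bar u_1(r))-\Psi(Y_r,\bar u_1(r))$. Then
\begin{align*}
M^1(s)-N^1(s)={}&\big[M^1(s)-M^1(s-h)\big]-e^{(s-t-h)A}N^1(t+h)\\
&+\int_{t+h}^se^{(s-r)A}\big[\delta F_1(r)\,dr+\delta G_1(r)\,dB^1(r-h)\big].
\end{align*}
Lemma \ref{modulus}(ii) bounds the first two terms, and also $M^1$ and $N^1$ on
$[t,t+h]$. Lemma \ref{known}(i) and \eqref{four} bound the integral. Hence, for
$i=1$,
\begin{equation}\label{MN}
\E\sup_{t\le r\le s}|M^i(r)-N^i(r)|^2\le C\mathcal E^2+C\,\E\int_t^s(\Delta^2+\varpi^2)\,dr .
\end{equation}
Exchanging the roles of $X$ and $Y$ proves \eqref{MN} for $i=2$.

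\step{6}{Conclusion.}
By \eqref{osc}--\eqref{MN} and Gronwall's inequality,
\[
\E\Delta(T)^2+\E|\bD(T)|^2\le C\|\gamma_t-\eta_t\|_0^2+C\mathcal E^2 .
\]
Inside the expectation in \eqref{diff}, the terminal payoffs contribute at most
$L\Delta(T)$, and $q_0$ contributes at most $D^0(T)$. By the shift of Step 5 and
\eqref{four}, $q_1$ and $q_2$ contribute at most
$C\zeta h+C\int_t^T(\Delta+\varpi)\,dr$. Take expectations and let
$\varepsilon\downarrow0$.
\end{proof}

\begin{theorem}\label{value}
Under Hypotheses \ref{H1} and \ref{H2}, the game has a value
$V=\overline V=\underline V$. For the uniform partition $\pi$ of $[t,T]$ with
step $h$,
\begin{equation}\label{rate}
|V_\pi^\pm(\gamma_t)-V(\gamma_t)|\le C(1+\|\gamma_t\|_0)\big(\omega(h)+\kappa(h)^\theta\big).
\end{equation}
For $t<s$ we have the DPP
\begin{equation}\label{dpp}
T^-_{t,s}V\le V\le T^+_{t,s}V\qquad\text{on }\Lambda_t,
\end{equation}
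and the estimates
\begin{equation}\label{reg}
|V(\gamma_t)-V(\eta_t)|\le C\|\gamma_t-\eta_t\|_0,\qquad
|V(\gamma_t)-V(\gamma_{t,s,A})|\le C(1+\|\gamma_t\|_0)(s-t)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\kappa(0+)=0$, Lemma \ref{sandwich} and Theorem \ref{gap} give
$\overline V=\underline V$, \eqref{rate}, and the first part of \eqref{reg}. If
$\pi'$ is a uniform partition of $[s,T]$, Lemma \ref{sandwich} gives
$T^-_{t,s}V^-_{\pi'}\le V\le T^+_{t,s}V^+_{\pi'}$. Let its step tend to zero and
use \eqref{rate} and \eqref{mom} to obtain \eqref{dpp}. Finally, \eqref{mom}
shows that
$|J_{t,s}(\gamma_t,u,v;V)-V(\gamma_{t,s,A})|\le C(1+\|\gamma_t\|_0)(s-t)^{1/2}$
for all controls. With \eqref{dpp}, this proves the second part of \eqref{reg}.
\end{proof}

In particular, both players have $\varepsilon$-optimal strategies which observe
the state path at finitely many fixed times, namely those in the proof of Lemma
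\ref{sandwich}.

\section{Minimax solutions to Isaacs equations: Existence and uniqueness theorem}

The following definition is the stochastic form of the stability conditions of
\cite{KS}. For first order path-dependent equations in Hilbert spaces, minimax
solutions were studied by Bayraktar and Keller \cite{BK}.

\begin{definition}
Let $w:\Lambda\to\R$ have polynomial growth and be Borel on each $\Lambda_t$. It
is a minimax subsolution of \eqref{isaacs} if $w\le\phi$ on $\Lambda_T$ and, for
all $t<s$, $\gamma_t\in\Lambda_t$ and every constant $b\in\mathbb V$,
\[
w(\gamma_t)\le\sup_{u\in\cU[t,s]}J_{t,s}(\gamma_t,u,b;w).
\]
It is a minimax supersolution if $w\ge\phi$ on $\Lambda_T$ and, for all $t<s$,
$\gamma_t\in\Lambda_t$ and every constant $a\in\mathbb U$,
\[
w(\gamma_t)\ge\inf_{v\in\cV[t,s]}J_{t,s}(\gamma_t,a,v;w).
\]
It is a minimax solution if it is both.
\end{definition}

\begin{theorem}\label{unique}
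Under Hypotheses \ref{H1} and \ref{H2}, every minimax subsolution $w_1$ and
supersolution $w_2$ satisfy $w_1\le V\le w_2$. The value $V$ is the unique
minimax solution of \eqref{isaacs}.
\end{theorem}

\begin{proof}
By \eqref{dpp}, $V$ is a minimax solution. Suppose that $w_1\le\psi$ on
$\Lambda_s$, with $\psi$ Lipschitz. We show that $w_1\le T^+_{t,s}\psi$ on
$\Lambda_t$.

Let $v\in\cV[t,s]$ be a step control with grid $t=r_0<\dots<r_m=s$. Put
$\psi_m=\psi$ and $\psi_j=T^c_{r_j,r_{j+1}}\psi_{j+1}$. These functionals are
Lipschitz, and backward induction gives $w_1\le\psi_j$ on $\Lambda_{r_j}$. Lemma
\ref{select}(i), applied on each interval of the grid, yields
\[
w_1(\gamma_t)\le\psi_0(\gamma_t)\le\sup_uJ_{t,s}(\gamma_t,u,v;\psi).
\]
The right-hand side is continuous in $v$ and step controls are dense, so
$w_1\le T^+_{t,s}\psi$.

Iterating from $\psi=\phi$, we get $w_1\le V_\pi^+$ for every $\pi$. By
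\eqref{rate}, $w_1\le V$. The proof that $V\le w_2$ is symmetric.
\end{proof}

We now relate this notion to the differential equation. Consider a map
\[
(\varphi,a,p,Z):\Lambda^t\to\R\times\R\times H\times\mathcal S(H)
\]
which is $d_\infty$-continuous and has polynomial growth. We call it a
\emph{test quadruple} if every solution of \eqref{state} started at time $t$
satisfies
\begin{equation}\label{ito}
\E\varphi(X_s)\le\varphi(\gamma_t)
+\E\int_t^s\big[a(X_r)+\mathcal L(X_r,p(X_r),Z(X_r),u(r),v(r))\big]dr .
\end{equation}
This is the property that the functional It\^o formula and inequality provide for
the test functionals of \cite[Definition 5.2]{Z}. For a smooth $\varphi$ one
takes $p=\partial_x\varphi$, $Z=\partial_{xx}\varphi$ and
$a(\gamma_s)=\partial_t\varphi(\gamma_s)+(A^*p(\gamma_s),\gamma_s(s))$.

\begin{theorem}\label{consistent}
Assume Hypothesis \ref{H1}, and let $(\varphi,a,p,Z)$ be a test quadruple on
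$\Lambda^t$, $t<T$. If $w$ is a minimax subsolution and $w-\varphi$ attains its
maximum over $\Lambda^t$ at $\gamma_t$, then $a+\bH(\gamma_t,p,Z)\ge0$ at
$\gamma_t$. If $w$ is a minimax supersolution and $w+\varphi$ attains its minimum
at $\gamma_t$, then $-a+\bH(\gamma_t,-p,-Z)\le0$ at $\gamma_t$.
\end{theorem}

\begin{proof}
Fix $b\in\mathbb V$. The subsolution property, the maximality of $\gamma_t$ and
\eqref{ito} give
\[
0\le\sup_u\E\int_t^s[a+\mathcal L+q]\,dr
\]
along the solutions with controls $(u,b)$. As $r\downarrow t$, both
$d_\infty(X_r,\gamma_t)$ and $\|X_r-\gamma_{t,r}\|_0$ tend to zero in $L^2$,
uniformly in $u$, by \eqref{mom}. By Hypothesis \ref{H1}(ii) and the moment
bounds, replacing $X_r$ by $\gamma_t$ in the integrand causes an error $o(s-t)$,
uniformly in $u$. Divide by $s-t$, let $s\downarrow t$, and take the infimum over
$b$. The second assertion is symmetric.
\end{proof}

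\section{Viscosity solutions to an Isaacs equation: Uniqueness theorem}

Let $\lambda_{\max}(Z)$ and $\lambda_{\min}(Z)$ be the supremum and the infimum
of $(Ze,e)$ over unit vectors $e$. The game $dX=u\,dW^1+v\,dW^2$, with scalar
noises and $|u|=|v|=1$, leads to
\begin{equation}\label{model}
\partial_tw+\bH(D^2w)=0\quad\text{in }(0,T)\times H,\qquad
\bH(Z)=\tfrac12\lambda_{\max}(Z)+\tfrac12\lambda_{\min}(Z).
\end{equation}
If $\dim H=\infty$, then $\bH(Q_N)-\bH(0)=\frac12$ for every $N\ge1$. So the
error in Lions' finite-dimensional reduction does not vanish.

We use the standard definition. An upper semicontinuous $w$ is a viscosity
subsolution if $a+\bH(Z)\ge0$ whenever $(t,x)\in(0,T)\times H$,
$(a,p,Z)\in\R\times H\times\mathcal S(H)$ and
\begin{equation}\label{jet}
w(t+r,x+z)\le w(t,x)+ar+(p,z)+\tfrac12(Zz,z)+o(|r|+|z|^2).
\end{equation}
Such a triple is called a superjet. Since $\bH$ is odd, $w$ is a supersolution
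exactly when $-w$ is a subsolution.

\begin{theorem}\label{visc}
Let $\phi:H\to\R$ be bounded and Lipschitz. Let $w_1$ and $-w_2$ be bounded and
upper semicontinuous on $(0,T]\times H$. Suppose that $w_1$ is a viscosity
subsolution and $w_2$ a viscosity supersolution of \eqref{model}, and that
$w_1(T,\cdot)\le\phi\le w_2(T,\cdot)$. Then $w_1\le w_2$. The value of the game
is the unique bounded continuous viscosity solution with terminal datum $\phi$.
\end{theorem}

For a bounded Lipschitz $\psi$, a scalar Wiener process $B$ and a unit vector
$b$, define
\[
S^+_s\psi(x)=\sup_{|u(\cdot)|=1}\E\psi\Big(x+\int_0^su\,dB\Big),\qquad
S^-_s\psi=-S_s^+(-\psi),\qquad P^b_s\psi(x)=\E\psi(x+bB(s)).
\]
These operators are monotone, are contractions for the supremum norm, and do not
increase Lipschitz constants. Each changes $\psi$ by at most
$\operatorname{Lip}(\psi)\sqrt s$. By \eqref{dpp} with one player absent, $S^+$
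and $S^-$ are semigroups.

\begin{lemma}\label{barrier}
Let $\psi$ be bounded and Lipschitz, and suppose $w_1(\tau,\cdot)\le\psi$ for
some $\tau\in(0,T]$. Then $w_1(\tau-s,\cdot)\le P_s^bS_s^+\psi$ for $0<s<\tau$
and every unit vector $b$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{visc}]
Put $P^-_\delta=\inf_bP^b_\delta$. Fubini's theorem gives
$S^+_\delta P^b_\delta\le P^b_\delta S^+_\delta$, and hence
$S^+_\delta P^-_\delta\le P^-_\delta S^+_\delta$. Suppose
$w_1(\tau,\cdot)\le\psi$, and let $0<h<\tau$ and $\delta=h/m$. By Lemma
\ref{barrier},
\[
w_1(\tau-h,\cdot)\le(P^-_\delta S^+_\delta)^m\psi\le(P^-_\delta)^mS^+_h\psi .
\]
By successive conditioning,
$(P^-_\delta)^m\chi(x)\le\E\chi(x+\int_0^hv\,dB)$ for every bounded Lipschitz
$\chi$ and every step control $v$ on the grid of step $\delta$. Since $m$ is
arbitrary and step controls are dense, $w_1(\tau-h,\cdot)\le S_h^-S_h^+\psi$.

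Take $h=(T-t)/n$, iterate, and apply the same argument to $-w_2$. This gives
\[
w_1(t,\cdot)\le(S_h^-S_h^+)^n\phi,\qquad w_2(t,\cdot)\ge(S_h^+S_h^-)^n\phi .
\]
Both right-hand sides are within $\operatorname{Lip}(\phi)\sqrt h$ of
$(S_h^-S_h^+)^nS_h^-\phi=S_h^-(S_h^+S_h^-)^n\phi$. Letting $n\to\infty$ gives
$w_1\le w_2$.

The value $V$ depends only on $(t,x)$, and is bounded and continuous by Theorem
\ref{value}. Suppose that it satisfies \eqref{jet}. By boundedness, the
inequality holds for small $r>0$ and all $z$ with remainder
$\varepsilon(r+|z|^2)+C_\varepsilon|z|^4$. Insert this in \eqref{dpp} with
$v\equiv b$, divide by $r$ and let $r\downarrow0$. We get
$a+\frac12\lambda_{\max}(Z)+\frac12(Zb,b)\ge-3\varepsilon$. As $b$ and
$\varepsilon$ are arbitrary, $V$ is a subsolution. It is a supersolution by
symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
\emph{Step 1. Regularization.}
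By Lemma \ref{known}(ii) we may assume that $\psi\in C^{1,1}$. Take a probability
density $\varrho\in C_c^\infty(0,1)$ and $\delta>0$, and put
\[
U(s,x)=\int_0^1S^+_{s+\delta r}\psi(x)\varrho(r)\,dr+\operatorname{Lip}(\psi)\sqrt\delta .
\]
Then $U(0,\cdot)\ge\psi$, and $U(s,\cdot)\to S_s^+\psi$ uniformly as
$\delta\to0$. The derivative $\partial_sU$ is bounded and Lipschitz in $(s,x)$.
For every unit vector $e$, the semigroup property gives
$P^e_rU(s,\cdot)\le U(s+r,\cdot)$. Letting $r\downarrow0$, we find
$\partial_{ee}U\le2\partial_sU$ in the sense of distributions on every line of
direction $e$. So $U(s,\cdot)$ is semiconcave. It is also semiconvex, because
semiconvexity of $\psi$ passes to averages and suprema of translates. Hence
$U(s,\cdot)\in C^{1,1}$.

Let $k_s$ be the centered Gaussian density of variance $s$, and put
\[
f(s,x)=\int_\R U(s,x+rb)k_s(r)\,dr,\qquad
c(s,x)=2\int_\R\partial_sU(s,x+rb)k_s(r)\,dr .
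\]
It suffices to show that $w_1(\tau-s,\cdot)\le f(s,\cdot)$. For $s>0$,
derivatives in the direction $b$ can be moved onto $k_s$. Thus $f$ and
$\partial_bf$ are Fr\'echet differentiable in $x$, the functions $c$ and
$\partial_{bb}f$ are continuous in $(s,x)$, and
\[
\partial_sf=\tfrac12(c+\partial_{bb}f),\qquad
\partial_{ee}f\le c\quad\text{on every line of unit direction }e .
\]

\step{2}{For $s>0$, $x\in H$ and $\varepsilon>0$, $f$ has a superjet
$(\partial_sf,Df,Z)$ at $(s,x)$ with $\bH(Z)\le\partial_sf(s,x)+\varepsilon$.}
Put $c'=c(s,x)+\varepsilon$ and
\[
g(z)=\tfrac12c'|z|^2-\big[f(s,x+z)-f(s,x)-(Df(s,x),z)\big].
\]
By continuity of $c$, $g$ is convex near $0$. Since $g(0)=0$ and $Dg(0)=0$, it is
nonnegative there. Let $m=\partial_{bb}g(0)=c'-\partial_{bb}f(s,x)$, so that
$m\ge\varepsilon$. Write $\partial_bg(z)=(y,z)+o(|z|)$, so that $(y,b)=m$. With
$r=(y,z)/m$, Taylor's formula in the direction $b$ gives
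\[
0\le g(z-rb)=g(z)-r\,\partial_bg(z)+\tfrac12mr^2+o(|z|^2)
=g(z)-\frac{(y,z)^2}{2m}+o(|z|^2).
\]
As $\partial_sf$ is continuous, $Z=c'I-m^{-1}y\otimes y$ yields a superjet. The
claim follows, because $\lambda_{\max}(Z)\le c'$ and
$\lambda_{\min}(Z)\le(Zb,b)=\partial_{bb}f(s,x)$.

\step{3}{Comparison.}
Suppose that $w_1(\tau-s,x)>f(s,x)$ at some point with $s<s_0<\tau$. For some
$\sigma>0$ and all small $\mu>0$, the function
\[
w_1(\tau-s,x)-f(s,x)-\frac\sigma{s_0-s}-\mu\sqrt{1+|x|^2}
\]
has a positive supremum on $[0,s_0)\times H$. It is negative at $s=0$, near
$s=s_0$, and for large $|x|$. By Lemma \ref{known}(iii), after a linear
perturbation of norm at most $\mu$ it has a local maximum with $0<s<s_0$. At this
point, Step 2 and the subsolution inequality give
\[
\partial_sf+\sigma/s_0^2\le\bH(Z)+2\mu\le\partial_sf+\varepsilon+2\mu .
\]
This is impossible for small $\varepsilon$ and $\mu$.
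\end{proof}

\section{A game without value}

Let $T=1$ and $H=L^2(\R^2;\R^2)\times L^2(\R^2;\R^2)$. Elements of $H$ are written
$x=(x^1,x^2)$, and points of $\R^2$ are written $z=(\xi,y)$. In this section
$\|\cdot\|$ is the $L^2$ norm and $|\cdot|$ is the Euclidean norm. Let
$A=\partial_\xi$, so that $(e^{tA}x)(\xi,y)=x(\xi+t,y)$. Both control sets are
the closed unit ball of $L^2((0,1)^2;\R)$, with functions extended by zero. With
independent planar Wiener processes $W^1,W^2$, consider
\begin{equation}\label{transport}
dX^1=\partial_\xi X^1ds+u(s)\,dW^1(s),\qquad
dX^2=\partial_\xi X^2ds+v(s)\,dW^2(s),
\end{equation}
and the payoff $\E\phi(X(1))$. For Lipschitz $\phi$, Hypothesis \ref{H1} holds
with $\omega=0$. In particular the Isaacs condition \eqref{ic} holds. Hypothesis
\ref{H2} does not.

\begin{theorem}\label{counter}
There is a bounded Lipschitz function $\phi:H\to\R$ with the following
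properties.

{\rm(i)} At $t=0$ and $x=0$, $\ \underline V\le-\frac34$ and
$\overline V\ge-\frac14$.

{\rm(ii)} Equation \eqref{isaacs} has a continuous minimax subsolution $w_1$ and
a continuous minimax supersolution $w_2$ with $w_1(0,0)=w_2(0,0)+\frac12$.
\end{theorem}

By Theorem \ref{consistent}, $w_1$ and $w_2$ also satisfy the viscosity
inequalities for every test quadruple. So no enlargement of the class of test
functionals within \eqref{ito} can restore comparison.

\begin{proof}
\emph{Step 1. The payoff.}
Put $R^2=4e^{12}$ and
\[
\Phi(x)=\int_{\R^2}|x^1||x^2|\,dz-\frac12\|x^2\|^2,\qquad
\phi(x)=\Phi\Big(\frac{Rx}{R\vee\|x\|}\Big).
\]
Then $\phi$ is bounded and Lipschitz, and $|\Phi(x)-\phi(x)|\le\|x\|^4/R^2$. Both
functions are translation invariant.

In the moving frame $\tilde X(s)=e^{-sA}X(s)$, equation \eqref{transport} reads
\[
d\tilde X^1=\tilde u\,dW^1,\quad d\tilde X^2=\tilde v\,dW^2,\qquad
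\tilde u(s,\xi,y)=u(s)(\xi-s,y),\quad\tilde v(s,\xi,y)=v(s)(\xi-s,y).
\]
We fix a jointly Borel choice $(a,z)\mapsto a(z)$ of representatives that vanish
outside the square. By the stochastic Fubini theorem, the equations then hold for
almost every $z$ as equations in $\R^2$.

The drift of $\|\tilde X\|^4$ is at most
$24\|\tilde X\|^2\le12(1+\|\tilde X\|^4)$. Hence, with
\[
\chi(t,x)=R^{-2}e^{12(1-t)}(1+\|x\|^4),
\]
the process $\chi(s,X(s))$ is a supermartingale for all controls. Also
$|\Phi-\phi|\le\chi(1,\cdot)$ and $\chi(0,0)=\frac14$. For (i) it is therefore
enough to show that, with the payoff $\Phi$, $\overline V\ge0$ and
$\underline V\le-1$.

\step{2}{Player I copies.}
Let $u=v$. For $\eta\in\R^2$ put $a(\eta)=(|\eta|^2+\delta)^{1/2}$, so that
$\Delta a\ge1/a$. For fixed $z$, the drift of $a(\tilde X^1)a(\tilde X^2)$ is at
least
\[
\frac12\Big(\frac{a(\tilde X^2)}{a(\tilde X^1)}+\frac{a(\tilde X^1)}{a(\tilde X^2)}\Big)\tilde v^2
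\ \ge\ \tilde v^2 ,
\]
and $\tilde v^2$ is the drift of $\frac12|\tilde X^2|^2$. For almost every $z$
both $\tilde X^i$ are square integrable martingales, so we may take expectations.
Let $\delta\downarrow0$ and integrate in $z$. From any starting point $(t,x)$ we
obtain
\begin{equation}\label{copy}
\E\Phi(X(s))\ge\Phi(x)\qquad\text{when }u=v .
\end{equation}
Thus the strategy $\alpha(v)=v$ guarantees $\E\Phi(X(1))\ge0$ from the origin.

\step{3}{A strategy for Player II.}
Fix $\varepsilon\in(0,1)$ and an integer $K\ge11/\varepsilon^2$. Given a control
$u$, all the following definitions are made path by path. Put
\[
m(z)=\int_0^1\tilde u(r,z)^2dr,\qquad\text{so that}\quad\int m\,dz\le1 .
\]
Since $\tilde u(r,\xi,y)=0$ for $r\ge\xi$, the function $m(\xi,\cdot)$ depends
only on the values of $u$ before time $\xi$. For $\xi\in(0,1)$, let $j(\xi)$ be
the least integer $j\ge0$ such that
\[
\int_0^{2^{-j}}m(\xi,y)\,dy\le\varepsilon .
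\]
It exists for almost every $\xi$, and we put $j(\xi)=0$ otherwise. Let
$(e_j)_{j\ge0}$ be the standard basis of $\ell^2$. Put $f(\xi)=e_{j(\xi)}$ on
$(0,1)$ and $f=0$ elsewhere, and define
\[
f_l^\pm(s)=2^l\int_0^{2^{-l}}f(s\pm r)\,dr,\qquad l\ge0 .
\]
Let $k(s)$ be the least $k\ge0$ such that $(f_l^-(s),f(s))\ge1-\varepsilon$ for
all $l\ge k$. By Lebesgue's differentiation theorem it exists for almost every
$s\in(0,1)$, and we put $k(s)=0$ otherwise. Define $v=\beta(u)\ge0$ by
\[
v(s)^2=\frac1K\sum_{l=k(s)}^{k(s)+K-1}2^{l+j(s)}\,1_{(0,2^{-l})\times(0,2^{-j(s)})}.
\]
Then $\|v(s)\|=1$. The processes $j$ and $k$ are progressive, and their values at
$s$ depend only on the path of $u$ before $s$. Hence $\beta$ is a strategy.

\step{4}{The two noise intensities are almost disjoint.}
Put $n(z)=\int_0^1\tilde v(s,z)^2ds$, so that $\int n\,dz=1$. Let
\[
\Gamma=\{(\xi,y):0<\xi<1,\ 0<y<2^{-j(\xi)}\}.
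\]
By the choice of $j$, $\int_\Gamma m\,dz\le\varepsilon$. We show that $n$ is
concentrated on $\Gamma$.

The operator $f\mapsto f_l^+-f_l^-$ is a Fourier multiplier. At frequency $\tau$
its modulus is
\[
\frac{2(1-\cos\lambda)}{|\lambda|}\le\min\Big(|\lambda|,\frac4{|\lambda|}\Big),
\qquad\lambda=2^{-l}\tau .
\]
The squares of these bounds have sum over $l$ at most $32/3$. By Plancherel's
theorem,
\[
\sum_{l\ge0}\int_\R|f_l^+-f_l^-|_{\ell^2}^2\,ds\le11 .
\]
In the moving frame, the $l$th term of $v(s)^2$ is the uniform probability
density on $(s,s+2^{-l})\times(0,2^{-j(s)})$. A point of this rectangle lies in
$\Gamma$ whenever $f(\xi)=f(s)$. So this density gives $\Gamma$ mass at least
$(f_l^+(s),f(s))$. By the choice of $k(s)$ and the Cauchy--Schwarz inequality,
\begin{align*}
\int_{\Gamma^c}n\,dz&\le\int_0^1\frac1K\sum_{l=k(s)}^{k(s)+K-1}\big[1-(f_l^+(s),f(s))\big]ds\\
&\le\varepsilon+\frac1{\sqrt K}\int_0^1\Big(\sum_{l\ge0}|f_l^+(s)-f_l^-(s)|_{\ell^2}^2\Big)^{1/2}ds
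\ \le\ 2\varepsilon .
\end{align*}
Splitting the plane into $\Gamma$ and $\Gamma^c$, we conclude that, on every path,
\begin{equation}\label{disjoint}
\int\sqrt{mn}\,dz\le\sqrt\varepsilon+\sqrt{2\varepsilon}\le3\sqrt\varepsilon .
\end{equation}

\step{5}{Proof of {\rm(i)}.}
We use a ratio inequality of classical type. Let $M=\int_0^\cdot\sigma\,dB$, with
$B$ a planar Wiener process and $\sigma$ scalar, and let
$c=\int_0^\cdot\sigma^2ds$. The drift of $|M|^4/(\delta+c)$ is
\[
\Big(\frac{8|M|^2}{\delta+c}-\frac{|M|^4}{(\delta+c)^2}\Big)\sigma^2\le16\sigma^2 .
\]
Localization and Fatou's lemma give $\E[|M(1)|^4/(\delta+c(1))]\le16\,\E c(1)$.
We may let $\delta\downarrow0$, with the convention $0/0=0$. Applying this for
each $z$ to the solution started from the origin, we get
\[
\E\int\frac{|\tilde X^1(1)|^4}m\,dz\le16,\qquad
\E\int\frac{|\tilde X^2(1)|^4}n\,dz\le16 .
\]
H\"older's inequality with exponents $4,4,2$ and \eqref{disjoint} now give
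\[
\E\int|\tilde X^1(1)||\tilde X^2(1)|\,dz
\le4\Big(\E\int\sqrt{mn}\,dz\Big)^{1/2}\le7\varepsilon^{1/4}.
\]
Also $\E\|X^2(1)\|^2=2$. Thus $\beta$ guarantees
$\E\Phi(X(1))\le-1+7\varepsilon^{1/4}$ against every control $u$. Since
$\varepsilon$ is arbitrary, Steps 1 and 2 complete the proof of (i).

\step{6}{Proof of {\rm(ii)}.}
By \eqref{copy} and Step 1, $w_1=\Phi-\chi$ is a minimax subsolution, and
$w_1(0,0)=-\frac14$. Put $w_2=\bar w+\chi$, where
\[
\bar w(t,x)=\int_{\xi<0}|x^1||x^2|\,dz
+\|x^21_{\xi>0}\|\big(\|x^11_{\xi>0}\|^2+2(1-t)\big)^{1/2}
-\frac12\|x^2\|^2-(1-t).
\]
Then $w_2(0,0)=-\frac34$. The Cauchy--Schwarz inequality gives
$\bar w(1,\cdot)\ge\Phi$, so $w_2(1,\cdot)\ge\phi$.

Start from $(t,x)$ with a constant control $u$, and let $s=t+h$. Take the constant
control $v=\delta^{-1}1_{(0,\delta)^2}$, and write
$e^{-hA}X(s)=(Y,x^2+N_\delta)$. Here $Y$ does not depend on $\delta$, equals
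$x^1$ on $\{\xi<0\}$, and satisfies
$\E\|Y1_{\xi>0}\|^2\le\|x^11_{\xi>0}\|^2+2h$. The variable $N_\delta$ is centered
and supported in $\{0<y<\delta\}$, with
\[
\E\|N_\delta\|^2=2h,\qquad\E\|N_\delta1_{\xi>h}\|^2\le2\delta .
\]
In particular $\E\int|Y||N_\delta|\,dz\to0$ as $\delta\to0$. Therefore
\begin{align*}
\limsup_{\delta\to0}\E\bar w(s,X(s))\le{}&\int_{\xi<0}|x^1||x^2|\,dz-\frac12\|x^2\|^2-(1-t)\\
&+\E\Big[\int_{0<\xi<h}|Y||x^2|\,dz
+\|x^21_{\xi>h}\|\big(\|Y1_{\xi>h}\|^2+2(1-s)\big)^{1/2}\Big].
\end{align*}
By the Cauchy--Schwarz inequality, the bracket is at most
$\|x^21_{\xi>0}\|(\|Y1_{\xi>0}\|^2+2(1-s))^{1/2}$. Jensen's inequality then
bounds the right-hand side by $\bar w(t,x)$. Hence $w_2$ is a minimax
supersolution.
\end{proof}

\begin{remark}\rm
(i) By Lemma \ref{sandwich}, $V_\pi^+-V_\pi^-\ge\frac12$ at the origin for every
partition. The same gap occurs if the players use strategies with delay, since
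such a strategy can be played against $\alpha$ or $\beta$ as in the proof of that
lemma.

(ii) In the moving frame the example has $A=0$ and the jointly continuous noise
coefficient $(s,u)\mapsto e^{-sA}u$. So in Theorem \ref{value}, the uniform
modulus $\omega$ cannot be replaced by joint continuity, even for $A=0$.

(iii) If the two control balls are replaced by norm compact subsets, this
coefficient has a uniform modulus, and Theorem \ref{value} gives a value. If
instead the square $(0,1)^2$ is replaced by $\R^2$, then $u\mapsto\tilde u$ is a
bijection of the admissible controls, and Theorem \ref{value} again gives a
value. The failure is thus caused by noncompact controls acting on a region that
the transport leaves.
\end{remark}

\end{document}
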